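\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\dd}{\,\mathrm{d}}

\title[A renewal proof of hypocoercivity in $\Phi$-entropy]{A Renewal Proof of
Hypocoercivity in $\Phi$-entropy for the Linear Relaxation Boltzmann Equation on
the Torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Evans's theorem that the $\Phi$-Fisher information decays
exponentially along the linear relaxation Boltzmann equation on the torus. A free
flight between two collisions acts on the spatial density as a heat flow. Jensen's
inequality, applied to Duhamel's formula, therefore gives a closed renewal inequality
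for the Fisher information of the density, and the theorem follows by integrating it.
We need no modified functional, no mixed derivative term and no approximation of the
solution. The constants do not depend on $\Phi$ or on the dimension, and they are at
least as good as the original ones.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
This paper gives a simple proof of convergence to equilibrium for the equation
\[
\partial_t f+v\cdot\nabla_x f=\lambda\M(v)\int_{\R^d}f(t,x,u)\dd u-\lambda f,
\qquad \M(v)=(2\pi)^{-d/2}e^{-|v|^2/2}.
\]
The collision frequency $\lambda>0$ is fixed, and $f(t,\cdot,\cdot)$ is a probability
density on $\T^d\times\R^d$, with $\T=\R/\mathbb{Z}$. The equilibrium is the
probability measure $\mathrm{d}\mu=\M(v)\dd x\dd v$. Our unknown will be the relative
density $h=f/\M$, for which the equation reads
\begin{equation}\label{eq:h}
\partial_t h+v\cdot\nabla_x h=\lambda(\Pi h-h),
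\qquad \Pi h(x)=\int_{\R^d}h(x,u)\M(u)\dd u .
\end{equation}
Solutions are the usual mild solutions in $L^1(\mu)$. Given a convex function $\Phi$,
we measure the distance to equilibrium by the $\Phi$-entropy and the $\Phi$-Fisher
information,
\[
H(h)=\int\Phi(h)\dd\mu,\qquad I(h)=\int\Phi''(h)|\nabla_{x,v}h|^2\dd\mu .
\]
For a function of $x$ alone these are integrals over $\T^d$. The gradient of a Sobolev
function vanishes almost everywhere on its zero set, and there the integrand of $I$ is
taken to be zero.

\subsection{Previous work}
Collisions leave every function of $x$ unchanged, so convergence depends on their
interaction with transport. This is the subject of hypocoercivity \cite{V09}. In
Hilbert spaces, exponential convergence for the relaxation equation was proved by
H\'erau \cite{H06}, Mouhot and Neumann \cite{MN06}, and Dolbeault, Mouhot and
Schmeiser \cite{DMS15}. Ca\~nizo, Cao, Evans and Yolda\c{s} \cite{CCEY} obtained it in
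total variation. They iterate Duhamel's formula and show that a flight between two
collisions spreads mass over the torus, so that Doeblin's theorem applies. Their
argument is the closest in spirit to ours.

\subsection{Entropic hypocoercivity}
The theorem we reprove is due to Evans \cite{E17}, who extended Villani's entropic
method from diffusions to \eqref{eq:h}. Monmarch\'e \cite{M17} adapted her computations
to nearly quadratic confining potentials. More recently Monmarch\'e and Wang
\cite{MW26}, using an optimal transport correction introduced by Lu \cite{L26}, proved
decay of the Boltzmann entropy in the whole space for convex and mildly non-convex
potentials. Mitra, Srinivasan, Wang and Wibisono \cite{MSWW26} proved a related result
for the position after a given number of collisions, by studying one flight at a time.
The decay theorems in these last papers concern the Boltzmann entropy rather than the
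$\Phi$-Fisher information.

\subsection{The modified functional and the renewal inequality}
The proof in \cite{E17} is a Gr\"onwall argument for a functional
\[
\int\Phi''(h)\big(a|\nabla_xh|^2+2b\,\nabla_xh\cdot\nabla_vh+c|\nabla_vh|^2\big)\dd\mu
+2(\lambda b+c)H(\Pi h).
\]
One differentiates it along transport and along collisions, controls the unsigned mixed
term by the time derivative of $H(\Pi h)$, and tunes the coefficients. This is done for
smooth solutions bounded away from zero, and is followed by a density argument.

We replace these steps by two observations. First, Duhamel's formula writes $h_t$ as a
convex combination of the transported initial datum and the transported earlier
densities, and $I$ is convex. Second, transporting a density for a time $s$ and then
applying $\Pi$ is convolution with a Gaussian of variance $s^2$, which contracts $I$ by
the factor $e^{-4\pi^2s^2}$. Hence $y(t)=I(\Pi h_t)$ satisfies
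\[
y(t)\le e^{-\lambda t}I(h_0)+\int_0^t\lambda e^{-\lambda s-4\pi^2s^2}\,y(t-s)\dd s .
\]
The kernel has mass less than one, and this forces exponential decay.

The tools are classical. The convexity of $I$ can be found in \cite{C04} and is also
used in \cite{E17}. Exploiting it for a collision equation goes back to McKean
\cite{M66}. The heat flow estimate is a version for general $\Phi$ of the computation
on the circle by \'Emery and Yukich \cite{EY87} and Dolbeault, Gentil and J\"ungel
\cite{DGJ06}. We include proofs of both facts.

\subsection{Results}
Throughout, $\Phi:(0,\infty)\to[0,\infty)$ is four times differentiable, is extended to
$0$ by its limit, and satisfies
\begin{equation}\label{eq:Phi}
\Phi(1)=0,\qquad \Phi''>0,\qquad 1/\Phi''\ \text{is concave}.
\end{equation}
The standard examples are $r\log r-r+1$ and $(r^p-1-p(r-1))/(p-1)$ for $1<p\le2$.

\begin{thm}\label{thm:main}
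Assume \eqref{eq:Phi}. There are constants $A,\Lambda>0$, depending only on $\lambda$,
with the following property. If $h_0\in W^{1,1}(\mu)$ is non-negative,
$\int h_0\dd\mu=1$ and $I(h_0)<\infty$, then the solution of \eqref{eq:h} satisfies
\begin{equation}\label{eq:main}
I(h_t)+H(\Pi h_t)\le Ae^{-\Lambda t}I(h_0),\qquad t\ge0 .
\end{equation}
Consequently, if $\mu$ satisfies the $\Phi$-Sobolev inequality $H\le C_\mu I$, then
$H(h_t)\le C_\mu Ae^{-\Lambda t}I(h_0)$. One admissible choice is
\begin{equation}\label{eq:constants}
\Lambda=\min\Big\{\frac\lambda2,\;2,\;\frac{40}{\lambda}\Big\},
\qquad A=8\Big(1+\frac1\lambda\Big)^2 .
\end{equation}
\end{thm}

\begin{remark}
This contains \cite[Theorem 1]{E17}, including its constants. That theorem has the
larger quantity $I(h_0)+H(\Pi h_0)$ on the right, assumes a $\Phi$-Sobolev inequality
on $\T^d$ with constant $C$, and states
\[
\Lambda'=\min\Big\{1,\frac{C}{4(1+\lambda)}\Big\}\min\Big\{2,\frac\lambda2\Big\},
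\qquad A'=4\max\big\{2(1+1/\lambda)^2,\,1+\lambda\big\}.
\]
Clearly $A\le A'$. The proof in \cite{E17} uses the inequality in the form $CH\le I$,
and testing it on $1+\varepsilon\cos(2\pi x_1)$ with $\varepsilon\to0$ gives
$C\le8\pi^2$. (In the convention $H\le CI$ the best constant is $1/(8\pi^2)$, by
Lemma~\ref{lem:heat} and the same test, and this is smaller still.) Therefore
$\Lambda'\le\min\{\lambda/2,\,2,\,4\pi^2/(1+\lambda)\}\le\Lambda$.
\end{remark}

\subsection{Perspectives}
If we allow a larger prefactor, the proof gives every rate $\Lambda<\lambda$ with
$\Lambda(\lambda+\Lambda)<8\pi^2$; see the appendix. For large $\lambda$ this threshold
is asymptotic to $8\pi^2/\lambda$, the decay rate of $I$ for the limiting diffusion
$\partial_t\rho=\lambda^{-1}\Delta\rho$. On the other hand, we rely on transport and
collisions both commuting with translations in $x$. A confining potential, or a
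collision frequency depending on $x$, would need a further idea.

\section{Proofs for general $\Phi$-entropies}

Let $D$ be any list of first order partial derivatives. For non-negative
$g\in W^{1,1}(\mu)$ we write $I_D(g)=\int\Phi''(g)|Dg|^2\dd\mu$. The choices
$D=\nabla_x$ and $D=\nabla_v$ are denoted $I^X$ and $I^V$, so that $I=I^X+I^V$. We
begin by showing that averaging does not increase these functionals.

\begin{lemma}\label{lem:jensen}
Let $g=\int g_\omega\dd\nu(\omega)$, where $\nu$ is a probability measure,
$g_\omega\ge0$, and the integral converges absolutely in $W^{1,1}(\mu)$. Then
$I_D(g)\le\int I_D(g_\omega)\dd\nu(\omega)$. Also, $I(\Pi g)\le I^X(g)$ for every
non-negative $g\in W^{1,1}(\mu)$.
\end{lemma}

\begin{proof}
We have
\[
\Phi''(r)|p|^2=\sup_{\xi}\Big(2\xi\cdot p-\frac{|\xi|^2}{\Phi''(r)}\Big).
\]
Extend the concave function $1/\Phi''$ continuously to $r=0$. The right side is then a
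supremum of convex functions of $(r,p)$ on $\{r\ge0\}$, and it vanishes at $(0,0)$.
Apply Jensen's inequality to $(g,Dg)=\int(g_\omega,Dg_\omega)\dd\nu$ at almost every
point, and integrate against $\mu$. For the second claim do the same with
$(\Pi g,\nabla_x\Pi g)=\Pi(g,\nabla_xg)$.
\end{proof}

Next we look at a single flight. Free transport, $S_tg(x,v)=g(x-tv,v)$, preserves $\mu$
and satisfies $\nabla_xS_tg=S_t\nabla_xg$ and
$\nabla_vS_tg=S_t(\nabla_vg-t\nabla_xg)$. It is thus a strongly continuous group on
$W^{1,1}(\mu)$, and for $g=g(x,v)$ and $\rho=\rho(x)$,
\begin{equation}\label{eq:transport}
I^X(S_tg)=I^X(g),\qquad I^V(S_tg)\le(1+t^2)I(g),\qquad I^V(S_t\rho)=t^2I(\rho).
\end{equation}
If $G_\sigma=e^{\sigma\Delta/2}$ denotes the heat semigroup on $\T^d$, then
\begin{equation}\label{eq:flight}
\Pi S_s\rho(x)=\int_{\R^d}\rho(x-sv)\M(v)\dd v=G_{s^2}\rho(x).
\end{equation}
The following lemma is the source of the decay.

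\begin{lemma}\label{lem:heat}
For every probability density $\rho\in W^{1,1}(\T^d)$ and every $\sigma>0$,
\[
I(G_\sigma\rho)\le e^{-4\pi^2\sigma}I(\rho)
\qquad\text{and}\qquad H(\rho)\le\frac{I(\rho)}{8\pi^2}.
\]
\end{lemma}

\begin{proof}
First let $d=1$ and let $\rho$ be smooth and positive, of any mass. The function
$\theta=(1/\Phi'')^{1/2}$ is concave. Put $g=G_\sigma\rho$, $u=\int_1^g\mathrm{d}r/\theta(r)$
and $w=u_x$. Then $I(g)=\int w^2$ and $g_x=\theta(g)w$, and the heat equation becomes
$2u_\sigma=w_x+\theta'(g)w^2$. Hence
\[
\frac{\mathrm{d}}{\mathrm{d}\sigma}\int_\T w^2=-2\int_\T w_xu_\sigma
=-\int_\T w_x^2-\int_\T\theta'(g)w^2w_x .
\]
The last integral is non-negative, because
\[
3\theta'(g)w^2w_x=\big(\theta'(g)w^3\big)_x-\theta(g)\theta''(g)w^4
\ge\big(\theta'(g)w^3\big)_x .
\]
As $w$ has mean zero, Wirtinger's inequality gives $\int w_x^2\ge4\pi^2\int w^2$, and
the first claim follows.

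For smooth positive $\rho$ in dimension $d$, write $I=\sum_iI_{\partial_{x_i}}$ and
factor $G_\sigma$ into the heat flows in each variable. By the case $d=1$, the $i$th
factor contracts $I_{\partial_{x_i}}$ by $e^{-4\pi^2\sigma}$. The other factors are
averages of translations, so by Lemma~\ref{lem:jensen} they do not increase it. For
general $\rho$, the function $G_\varepsilon\rho$ is smooth and positive, and is again
an average of translates of $\rho$. Thus
$I(G_\sigma\rho)\le e^{-4\pi^2(\sigma-\varepsilon)}I(\rho)$, and we let
$\varepsilon\to0$.

Finally, $\frac{\mathrm{d}}{\mathrm{d}\sigma}H(G_\sigma\rho)=-\frac12I(G_\sigma\rho)$,
and $G_\sigma\rho\to1$ uniformly as $\sigma\to\infty$. So
$H(G_\varepsilon\rho)=\frac12\int_\varepsilon^\infty I(G_\sigma\rho)\dd\sigma\le
I(\rho)/(8\pi^2)$, and Fatou's lemma gives the second claim.
\end{proof}

It remains to put the flights together.

\begin{proof}[Proof of Theorem \ref{thm:main}]
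Write $\rho_t=\Pi h_t$, $y(t)=I(\rho_t)$ and $I_0=I(h_0)$. Duhamel's formula is
\begin{equation}\label{eq:duhamel}
h_t=e^{-\lambda t}S_th_0+\int_0^t\lambda e^{-\lambda s}S_s\rho_{t-s}\dd s ,
\end{equation}
and its weights add up to one. Iterating it gives
\[
h_t=\sum_{n\ge0}\lambda^ne^{-\lambda t}\int_{0<t_1<\dots<t_n<t}
S_{t-t_n}\Pi\cdots\Pi S_{t_2-t_1}\Pi S_{t_1}h_0\dd t_1\cdots\mathrm{d}t_n .
\]
This is again an average, and it converges absolutely in $W^{1,1}(\mu)$ since $\Pi$ is
bounded on that space. Neither $S_s$ nor $\Pi$ increases $I^X$. So $\rho_t$ is a
probability density in $W^{1,1}(\T^d)$, and $y(t)\le I^X(h_t)\le I_0<\infty$.

Now apply Lemma~\ref{lem:jensen} to \eqref{eq:duhamel}. By \eqref{eq:transport},
\begin{align}
I^X(h_t)&\le z(t):=e^{-\lambda t}I_0+\int_0^t\lambda e^{-\lambda s}\,y(t-s)\dd s,
\label{eq:X}\\
I^V(h_t)&\le(1+t^2)e^{-\lambda t}I_0+\int_0^t\lambda s^2e^{-\lambda s}\,y(t-s)\dd s.
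\label{eq:V}
\end{align}
If we first apply $\Pi$ to \eqref{eq:duhamel}, then \eqref{eq:flight} and
Lemma~\ref{lem:heat} give in the same way the renewal inequality
\begin{equation}\label{eq:renewal}
y(t)\le e^{-\lambda t}I_0+\int_0^t\lambda e^{-\lambda s-4\pi^2s^2}\,y(t-s)\dd s .
\end{equation}

Choose $\Lambda\in(0,\lambda)$ such that, with $m=\lambda-\Lambda$,
\begin{equation}\label{eq:q}
q:=\lambda\int_0^\infty e^{-ms-4\pi^2s^2}\dd s<1 .
\end{equation}
Every small $\Lambda$ will do, since $q<1$ at $\Lambda=0$. Multiplying
\eqref{eq:renewal} by $e^{\Lambda t}$ and integrating, we see that the finite number
$L_T=\int_0^Te^{\Lambda t}y(t)\dd t$ satisfies $L_T\le I_0/m+qL_T$. Therefore
\begin{equation}\label{eq:L}
\int_0^\infty e^{\Lambda t}y(t)\dd t\le KI_0,\qquad K=\frac1{m(1-q)} .
\end{equation}

We insert this into \eqref{eq:X} and \eqref{eq:V}. The function $z$ is absolutely
continuous and $z\ge y$, so $z'=-\lambda(z-y)\le-\Lambda(z-y)$ almost everywhere. That
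is, $(e^{\Lambda t}z)'\le\Lambda e^{\Lambda t}y$, and so
\[
e^{\Lambda t}I^X(h_t)\le(1+\Lambda K)I_0 .
\]
With $B=\sup_{s\ge0}s^2e^{-ms}=4/(em)^2$, inequality \eqref{eq:V} gives
\[
e^{\Lambda t}I^V(h_t)\le(1+B)I_0+\lambda B\int_0^te^{\Lambda(t-s)}y(t-s)\dd s
\le(1+B+\lambda BK)I_0 .
\]
By Lemmas~\ref{lem:jensen} and~\ref{lem:heat} we also have
$H(\rho_t)\le I(h_t)/(8\pi^2)$. This proves \eqref{eq:main} with the prefactor
\begin{equation}\label{eq:A}
\Big(1+\frac1{8\pi^2}\Big)\big(2+\Lambda K+B(1+\lambda K)\big).
\end{equation}
The bound on $H(h_t)$ is an immediate consequence. The numerical values
\eqref{eq:constants} are checked in the appendix.
\end{proof}

\appendix
\section{The numerical constants}

We estimate $q$ by Sampford's bound for the Gaussian tail \cite{S53}, in the following
form.

\begin{lemma}\label{lem:tail}
If $m,\delta>0$ and $\delta(m+2\delta)\le8\pi^2$, then
$\int_0^\infty e^{-ms-4\pi^2s^2}\dd s\le1/(m+\delta)$.
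\end{lemma}

\begin{proof}
Comparing the coefficients of $1$, $s$ and $s^2$ shows that
$(m+8\pi^2s)(1+\delta s)+\delta\ge(m+\delta)(1+\delta s)^2$ for $s\ge0$. For
$k(s)=e^{-ms-4\pi^2s^2}$ this says that $-\big(k/(1+\delta s)\big)'\ge(m+\delta)k$.
Integrate over $(0,\infty)$.
\end{proof}

If such a $\delta$ exceeds $\Lambda$, then $q\le\lambda/(m+\delta)<1$ and
\begin{equation}\label{eq:K}
K\le\frac1m\Big(1+\frac{\lambda}{\delta-\Lambda}\Big).
\end{equation}
Taking $\delta$ close to $\Lambda$, we see that \eqref{eq:q} holds whenever
$\Lambda(\lambda+\Lambda)<8\pi^2$.

To obtain \eqref{eq:constants}, let $r=\min\{2,40/\lambda\}$,
$\Lambda=\min\{\lambda/2,r\}$ and $\delta=3r/2$. Lemma~\ref{lem:tail} applies because
\[
\delta(m+2\delta)\le\tfrac32r\lambda+\tfrac92r^2\le60+18<8\pi^2 .
\]
Since $m\ge\lambda/2$ and $\delta-\Lambda\ge r/2$, inequality \eqref{eq:K} gives
$K\le2/\lambda+4/r$. It follows that
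\[
\Lambda K\le5,\qquad 1+\lambda K\le3+2\lambda+\frac{\lambda^2}{10},\qquad
B\le\frac{16}{e^2\lambda^2}\le\frac{9}{4\lambda^2}.
\]
The second factor in \eqref{eq:A} is therefore at most
\[
7+\frac9{40}+\frac{9}{2\lambda}+\frac{27}{4\lambda^2}
\le\frac{15}{2}\Big(1+\frac1\lambda\Big)^2 .
\]
The first factor is less than $16/15$, so \eqref{eq:A} is at most $8(1+1/\lambda)^2$.

\begin{thebibliography}{99}

\bibitem{CCEY} J.~A. Ca\~nizo, C.~Cao, J.~Evans and H.~Yolda\c{s}.
Hypocoercivity of linear kinetic equations via Harris's Theorem. arXiv:1902.10588.

\bibitem{C04} D.~Chafa\"{\i}.
Entropies, convexity, and functional inequalities: on $\Phi$-entropies and
$\Phi$-Sobolev inequalities. \emph{J. Math. Kyoto Univ.}, 44:325--363, 2004.

\bibitem{DGJ06} J.~Dolbeault, I.~Gentil and A.~J\"ungel.
A logarithmic fourth-order parabolic equation and related logarithmic Sobolev
inequalities. \emph{Commun. Math. Sci.}, 4:275--290, 2006.

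\bibitem{DMS15} J.~Dolbeault, C.~Mouhot and C.~Schmeiser.
Hypocoercivity for linear kinetic equations conserving mass.
\emph{Trans. Amer. Math. Soc.}, 367:3807--3828, 2015.

\bibitem{EY87} M.~\'Emery and J.~E. Yukich.
A simple proof of the logarithmic Sobolev inequality on the circle.
\emph{S\'eminaire de Probabilit\'es}, 21:173--175, 1987.

\bibitem{E17} J.~Evans.
Hypocoercivity in Phi-entropy for the linear relaxation Boltzmann equation on the
torus. arXiv:1702.04168.

\bibitem{H06} F.~H\'erau.
Hypocoercivity and exponential time decay for the linear inhomogeneous relaxation
Boltzmann equation. \emph{Asymptot. Anal.}, 46:349--359, 2006.

\bibitem{L26} J.~Lu.
A sharp hypocoercive entropy decay estimate for underdamped Langevin dynamics.
arXiv:2605.01933.

\bibitem{M66} H.~P. McKean, Jr.
Speed of approach to equilibrium for Kac's caricature of a Maxwellian gas.
\emph{Arch. Rational Mech. Anal.}, 21:343--367, 1966.

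\bibitem{MSWW26} S.~Mitra, V.~Srinivasan, X.~Wang and A.~Wibisono.
Accelerated mixing time of randomized Hamiltonian Monte Carlo. arXiv:2607.12902.

\bibitem{M17} P.~Monmarch\'e.
A note on Fisher information hypocoercive decay for the linear Boltzmann equation.
arXiv:1703.10504.

\bibitem{MW26} P.~Monmarch\'e and L.~Wang.
On the entropic convergence for piecewise deterministic samplers: speedup and
obstruction. arXiv:2606.26086.

\bibitem{MN06} C.~Mouhot and L.~Neumann.
Quantitative perturbative study of convergence to equilibrium for collisional kinetic
models in the torus. \emph{Nonlinearity}, 19:969--998, 2006.

\bibitem{S53} M.~R. Sampford.
Some inequalities on Mill's ratio and related functions.
\emph{Ann. Math. Statistics}, 24:130--132, 1953.

\bibitem{V09} C.~Villani.
Hypocoercivity. \emph{Mem. Amer. Math. Soc.}, 202(950), 2009.

\end{thebibliography}
\end{document}
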